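\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{{\cal H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fti}{\{f_i\}_{i\in I}}
\newcommand{\ftj}{\{f_i\}_{i\in J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1:} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}
\title{Shift-invariant frames containing a Riesz basis and modules
which contain a periodic basis.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every tight frame formed by the integer translates of finitely
many compactly supported functions on $\R^d$ contains a Riesz basis, in every
dimension $d$. The basis is periodic, it has a compactly supported dual, and
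tightness can be replaced by the existence of a compactly supported dual frame.
The proof rests on a selection theorem for modules over Laurent polynomials.
An extension of this theorem removes the assumption on the dual when $d\le 2$.
\end{abstract}

\section{Introduction.}
Let $\h$ be a separable complex Hilbert space. A family $\fti$ in $\h$ is a
{\it frame} if there are constants $A,B>0$ with
$$A\|f\|^2\le\sum_{i\in I}|\ip{f}{f_i}|^2\le B\|f\|^2,\qquad f\in\h .$$
It is {\it tight} if we can take $A=B$, and {\it Parseval} if we can take
$A=B=1$. A frame is a Riesz basis exactly when
\begin{equation}\label{riesz}
\{c_i\}\in\ell^2(I),\ \ \sum_{i\in I}c_if_i=0\ \Longrightarrow\ c_i=0
\mbox{ for all }i .
\end{equation}
In finite dimensions one obtains a basis from a frame by discarding vectors.
The question is for which infinite frames this remains possible.

Seip [Se] showed that it is possible for the usual frames of exponentials on an
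interval, though not for all of them. Casazza and Christensen gave another
counterexample [CC2], and proved that a frame contains a Riesz basis if each
subfamily is a frame for its closed span [CC1]. Later work has concentrated on
coming close to a basis. Balan, Casazza and Landau [BCL] found subframes of
density arbitrarily near the critical one in localized frames, and Bownik and
van Velthoven [BV1], [BV2] obtained frames and Riesz sequences near the critical
density in great generality. As these papers point out, the critical density
itself is in general out of reach.

Here we reach an exact basis for one of the main classes of frames in use:
translates of finitely many compactly supported functions or finitely supported
sequences. This class includes the oversampled filter banks with finite impulse
response [CV], the filters of compactly supported tight wavelet frames [RS], and
the columns of periodic projections of finite range [Re]. It is known how to
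construct {\it new} generators from linear combinations of the given ones; see
[BDR], [CMP] and the theorem of Quillen, Suslin and Swan [Sw], by which
projective modules over Laurent polynomials are free. These results do not
produce a subfamily. Selecting a well conditioned subfamily from the columns of
a projection is also the aim of a numerical method for computing Wannier
functions [DLY].

In the first part of the paper we prove that such a frame contains a Riesz basis
whenever it has a compactly supported dual, and in particular whenever it is
tight. There is no restriction on the dimension. For Parseval frames the basis
can be taken from a finite list of periodic patterns, with a lower bound that
depends only on the dimension, the number of generators and the size of their
supports. The result is false if compact support is weakened to exponential
decay.

In the second part we drop the assumption on the dual. We attach an algebraic
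set to the frame and find a Riesz basis whenever this set is finite, which is
always so for $d\le2$. We do not settle the case where $d\ge3$ and the set is
infinite.

Two ideas in the proof are borrowed. Taking leading terms in a generic direction
is standard in the theory of Gr\"obner bases and in tropical geometry [BG].
Lowering the dimension by cutting into slabs is familiar from controlled algebra
[PW] and from constructions of Wannier bases [Bo]. The point here is that in a
generic direction the cuts can be made with the given vectors themselves.

\section{Frames of translates containing a Riesz basis.}
The sufficient condition mentioned above is the following [CC1, Theorem 2.4].

\st{Theorem 2.1}{A frame contains a Riesz basis provided that each of its
subfamilies is a frame for its closed span.}

Frames of translates can violate this hypothesis in the simplest cases, as the
example at the end of the section shows. Our argument does not use Theorem 2.1.

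Let $k\mapsto T_k$ be a unitary representation of $\Z^d$ on a Hilbert space
$\cal K$, for instance translation on $L^2(\R^d)$ or on $\ell^2(\Z^d;\C^m)$.
Given $\varphi_1,\dots,\varphi_n\in\cal K$, put
$$I=\Z^d\times\{1,\dots,n\},\qquad f_{(k,j)}=T_k\varphi_j,\qquad
\h=\overline{\spn}\,\fti .$$
We call $\fti$ a {\it shift-invariant frame of range $r$} if it is a frame for
$\h$ and $\ip{T_k\varphi_j}{\varphi_l}=0$ whenever $|k|_\infty>r$. Compactly
supported generators have finite range. A {\it local dual} is a family
$\psi_{(k,j)}=T_k\psi_j$ in $\cal K$ such that for every $l$
$$\varphi_l=\sum_{i\in I}\ip{\varphi_l}{\psi_i}f_i ,$$
with only finitely many nonzero coefficients. If the $\varphi_j$ have compact
support, any shift-invariant dual frame with compactly supported generators is a
local dual. A tight frame of finite range with bound $A$ has the local dual
$\{f_i/A\}$. A set $J\subseteq I$ is {\it periodic} if it is invariant under a
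subgroup of finite index in $\Z^d$.

Our goal is to show that a frame with a local dual contains a periodic Riesz
basis. Let $R=\C[\Z^d]$ be the ring of Laurent polynomials, with monomials $z^k$.
The linear span of $\fti$ is an $R$-module, with $z^k$ acting as $T_k$. The first
lemma reduces the problem to algebra.

\st{Lemma 2.2}{Let $\fti$ be a shift-invariant frame of finite range with linear
span $M$. Let $J$ be periodic and $\ftj$ linearly independent. Suppose that
$pM\subseteq\spn\ftj$ for some $p\in R$ without zeros on the torus $\T^d$. Then
$\ftj$ is a Riesz basis for $\h$.}

\pf Let $\Gamma$ be the group of periods. By the spectral theorem $p(T)$ is
invertible on $\h$. Write $p(T)f_i$ as a finite combination of $\ftj$ for $i$ in
each of the finitely many $\Gamma$-orbits, and translate. The coefficients form a
banded matrix with bounded entries. Hence there is a constant $C$ such that
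$$A\|p(T)^*f\|^2\le\sum_{i\in I}|\ip{f}{p(T)f_i}|^2\le
C\sum_{i\in J}|\ip{f}{f_i}|^2,\qquad f\in\h ,$$
and $\ftj$ is a frame for $\h$.

After a Fourier transform on $\Gamma$, the Gram matrix of $\ftj$ becomes
multiplication by a square matrix $G_J$ of Laurent polynomials. If $\det G_J$
vanished identically, $G_J$ would annihilate a nonzero polynomial vector, and this
would give a finite linear dependence in $\ftj$. So $\det G_J\ne0$ almost
everywhere. Thus the Gram matrix is injective on $\ell^2(J)$, and (\ref{riesz})
holds for $\ftj$. \eop

Now let $M$ be any $R$-module with generators $g_1,\dots,g_n$, and write
$g_{(k,j)}=z^kg_j$. The words {\it span}, {\it independent} and {\it basis} refer to
the complex vector space $M$ unless a ring is named. Identify $F=R^n$ with the
finitely supported sequences on $I$, and let $\pi:F\to M$ be the map
$\pi c=\sum c_ig_i$. The elements of $\ker\pi$ are called {\it relations}. Define
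the ideal
$$\fa(M)=\{a\in R:\ \pi\sigma=a\cdot{\rm id}_M\mbox{ for some $R$-linear }
\sigma:M\to F\}.$$
Every map from a free module into $M$ lifts through $\pi$. So $a\in\fa(M)$ if and
only if multiplication by $a$ on $M$ factors through some free module, of any
rank. In particular, $M$ is projective if and only if $1\in\fa(M)$.

A {\it height} is a surjective homomorphism $h:\Z^d\to\Z$; we put $h(k,j)=h(k)$.
Given $h$, let
$$\Lambda=\ker h\cong\Z^{d-1},\qquad R_0=\C[\Lambda].$$
We write $M_{\le b}$, $M_{\ge b}$ and $M_{[a,b]}$ for the spans of the $g_i$ whose
heights lie in the indicated sets. These are $R_0$-modules.

\st{Lemma 2.3}{There is a finite set $\Sigma\subseteq\Z^d$ with the following
property. If the height $h$ is injective on $\Sigma$, then $M/M_{\le b}$ and
$M/M_{\ge b}$ are free $R_0$-modules for every $b\in\Z$.}

\pf We may assume $\ker\pi\ne0$. Let $K$ be the field of fractions of $R$, and let
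$m$ be the rank of $\ker\pi$, so that $M\otimes K$ has dimension $n-m$. Choose an
$m\times n$ matrix $Y$ over $R$ whose rows are $R$-independent relations. Let
$\Sigma$ be the set of all exponents occurring in the $m\times m$ minors of $Y$.

Let $h$ be injective on $\Sigma$, and let $k_0$ be the unique highest point of
$\Sigma$. Choose a set $L$ of $m$ columns such that $\det Y_L$ contains $z^{k_0}$
with a coefficient $c\neq0$. Multiplying $Y$ on the left by
$c^{-1}z^{-k_0}\operatorname{adj}Y_L$ gives
\begin{equation}\label{cramer}
u\,g_l=\sum_{j\notin L}a_{lj}\,g_j,\qquad l\in L .
\end{equation}
Here $u=c^{-1}z^{-k_0}\det Y_L$, and by Cramer's rule each $a_{lj}$ is
$\pm c^{-1}z^{-k_0}$ times an $m\times m$ minor of $Y$. For $a\in R$ let $\deg a$ be
the largest height of an exponent in $a$, with $\deg0=-\infty$. Then
$$\deg(u-1)<0,\qquad\deg a_{lj}\le0 .$$
Hence (\ref{cramer}) shows that the $g_j$, $j\notin L$, generate
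$M_{\le0}/M_{\le-1}$ over $R_0$.

They generate it freely. Since $R_0$ is a domain, $\deg$ is additive on products,
and so it extends to $K$. By (\ref{cramer}) the $n-m$ vectors $g_j$, $j\notin L$,
form a $K$-basis of $M\otimes K$, in which each of $g_1,\dots,g_n$ has coordinates
of degree at most $0$. Therefore every element of $M_{\le-1}$ has coordinates of
degree at most $-1$. A nonzero element of $R_0$ has degree $0$. Thus
$\sum_{j\notin L}c_jg_j\in M_{\le-1}$ with $c_j\in R_0$ forces all $c_j$ to vanish.

By translation, every $M_{\le b+1}/M_{\le b}$ is a free $R_0$-module. So
$M/M_{\le b}$ is an increasing union of submodules with free successive quotients,
and it is free. Replacing $h$ by $-h$ proves the other assertion. \eop

\st{Lemma 2.4}{For any height and all sufficiently large $D$,
\begin{align}
M_{\le0}\cap M_{\ge-D}&=M_{[-D,0]},\label{cap}\\
M_{[0,D]}\cap(M_{\le0}+M_{\ge D})&\subseteq M_{[-D,0]}+M_{[D,2D]}.\label{gap}
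\end{align}
If $M$ is torsion-free, then also $M_{\le0}\cap M_{\ge D}=0$.}

\pf As $R$ is Noetherian, $\ker\pi$ is finitely generated. So for large $D$ every
relation is a finite sum of {\it short} relations, meaning relations in whose
support the heights differ by at most $D$.

For (\ref{cap}), suppose $\pi x=\pi y$, where $x$ is supported at heights $\le0$ and
$y$ at heights $\ge-D$. A short relation is supported in at least one of these two
regions. Hence $x-y=\nu+\nu'$ with relations $\nu,\nu'$ supported at heights $\le0$
and $\ge-D$, respectively. Then $x-\nu=y+\nu'$ is supported at heights in $[-D,0]$,
and $\pi(x-\nu)=\pi x$.

For (\ref{gap}), suppose $\pi x=\pi y$, where $x$ is supported at heights in $[0,D]$
and $y$ vanishes at heights in the open interval $(0,D)$. Write $x-y=\nu+\nu'$,
where $\nu$ collects the short relations that meet $(0,D)$. Then $x-\nu=y+\nu'$ is
supported at heights in $[-D,2D]$ and vanishes at heights in $(0,D)$.

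Finally, a finitely generated torsion-free module embeds in a free module of finite
rank. For large $D$ the images of $M_{\le0}$ and $M_{\ge D}$ have disjoint supports.
\eop

Fix a height as in Lemma 2.3. For large $D$ consider the {\it slab} and the
{\it gap},
$$S=M_{[-D,0]},\qquad Q=M/(M_{\le0}+M_{\ge D}),$$
and let $\tau:M\to Q$ be the quotient map. The space $S$ is spanned by the $g_i$ with
$-D\le h(i)\le0$, and $Q$ by the $\tau g_i$ with $0\le h(i)\le D$. Each of these index
sets consists of finitely many $\Lambda$-orbits. So $S$ and $Q$ are $R_0$-modules
with generating families of the same kind as before, in $d-1$ variables. The next
proposition shows that they inherit projectivity; the general form is needed in
Section 3.

\st{Proposition 2.5}{Let $a\in\fa(M)\cap R_0$. For all sufficiently large $D$ we have
$a\in\fa(S)$ and $a^2\in\fa(Q)$, these ideals being formed over $R_0$.}

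\pf Choose $\sigma$ with $\pi\sigma=a$. All maps below are $R_0$-linear, and $F$ is a
free $R_0$-module. The natural map
$$M\longrightarrow M/M_{\le0}\oplus M/M_{\ge-D}$$
is onto because $M=M_{\le0}+M_{\ge-D}$. Its kernel is $S$ by (\ref{cap}), and its
range is free by Lemma 2.3. So there is a projection $\rho$ of $M$ onto $S$.
On $S$ we have $a=\rho\pi\sigma$, which factors through $F$.

By Lemma 2.3 there are also projections $\rho_-$ of $M$ onto $M_{\le0}$ and $\rho_+$
of $M$ onto $M_{\ge D}$. Since $\sigma$ is $R$-linear, there is $v\geq 0$ such that
$\sigma g_i$ is supported at heights within $v$ of $h(i)$, for all $i$. Let $D>2v$.
Let $\chi_-,\chi_+:F\to F$ restrict a sequence to the heights $\le v$ and
$\ge D-v$, respectively. Put
$$\theta=a-\rho_-\pi\chi_-\sigma-\rho_+\pi\chi_+\sigma:\ M\longrightarrow M .$$
If $x\in M_{\le0}$, then $\chi_-\sigma x=\sigma x$, $\chi_+\sigma x=0$ and
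$\pi\sigma x=ax\in M_{\le0}$. Hence $\theta x=0$. In the same way $\theta$ vanishes
on $M_{\ge D}$. So $\theta$ induces a map $\bar\theta:Q\to M$, and
$\tau\bar\theta=a$ because $\tau\rho_\pm=0$. Thus on $Q$ we have
$a^2=\tau\pi\sigma\bar\theta$, which factors through $F$. \eop

Selections in the slab and the gap can be stacked alternately.

\st{Lemma 2.6}{Let $M$ be torsion-free, let $D$ be as in Lemma 2.4, and choose
$t\in\Z^d$ with $h(t)=D$. Let $J_1\subseteq\{-D\le h\le0\}$ and
$J_2\subseteq\{0\le h\le D\}$ be subsets of $I$, invariant under a subgroup
$\Lambda'$ of finite index in $\Lambda$. Suppose that $\{g_i\}_{i\in J_1}$ and
$\{\tau g_i\}_{i\in J_2}$ are independent, and that
$$p_1S\subseteq\spn\{g_i\}_{i\in J_1},\qquad
p_2Q\subseteq\spn\{\tau g_i\}_{i\in J_2}$$
for some $p_1\in\C[\Lambda']$ and $p_2\in R_0$. Then
$J=(J_1\cup J_2)+2\Z t$ is periodic, $\{g_i\}_{i\in J}$ is independent, and
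$p_1p_2M\subseteq\spn\{g_i\}_{i\in J}$.}

\pf The set $J$ is invariant under $\Lambda'+2\Z t$, which has finite index. Note that
$J_2\subseteq\{0<h<D\}$, since $\tau g_i=0$ at the heights $0$ and $D$.

Consider a finite linear dependence among the $g_i$, $i\in J$. For $m\in\Z$, the map
$\tau z^{-2mt}$ kills all terms except those indexed by $J_2+2mt$. So the
coefficients of those terms vanish. What remains is $\sum_mx_m=0$, where $x_m$
collects the terms indexed by $J_1+2mt$. The nonzero $x_m$ with smallest $m$, if
there is one, lies in $M_{\le2mD}\cap M_{\ge(2m+1)D}$. This space is zero by
Lemma 2.4. Hence all $x_m$ vanish, and so do the remaining coefficients.

Let $V=\spn\{g_i\}_{i\in J}$. It is invariant under $z^{\pm2t}$ and under $p_1$, and it
contains $p_1S$. Let $x\in M_{[0,D]}$. There is $y\in\spn\{g_i\}_{i\in J_2}$ with
$\tau(p_2x-y)=0$. By (\ref{gap}),
$$p_2x\in y+S+z^{2t}S ,$$
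so $p_1p_2x\in V$. Also $p_1p_2S\subseteq p_1S\subseteq V$. Since $M$ is the sum of
the spaces $z^{2mt}(S+M_{[0,D]})$, the lemma follows. \eop

\st{Proposition 2.7}{If $M$ is a projective $R$-module with generators
$g_1,\dots,g_n$, there is a periodic set $J$ such that $\{g_i\}_{i\in J}$ is a basis
of the vector space $M$.}

\pf We use induction on $d$. For $d=0$ we are selecting a basis from a finite
spanning set. Let $d\ge1$. Since $\Z^d$ is not a finite union of hyperplanes, there
is a height which is injective on $\Sigma$. By Proposition 2.5 with $a=1$, the
$R_0$-modules $S$ and $Q$ are projective for large $D$. The induction hypothesis
gives periodic bases for both, and we intersect their groups of periods. A
projective module is torsion-free, so Lemma 2.6 applies with $p_1=p_2=1$. \eop

\st{Theorem 2.8}{Let $\fti$ be a shift-invariant frame of finite range, in any
dimension. If it is tight, or more generally if it has a local dual $\{\psi_i\}$, then
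it contains a Riesz basis $\ftj$ with $J$ periodic. Every frame element is a finite
linear combination of $\ftj$, and $\ftj$ has a biorthogonal system consisting of
finite linear combinations of the $\psi_i$.}

\pf Let $M=\spn\fti$. The formula $\sigma f=\{\ip{f}{\psi_i}\}_{i\in I}$ defines an
$R$-linear map $M\to F$ with $\pi\sigma={\rm id}$. So $M$ is projective. By
Proposition 2.7 some periodic subfamily $\ftj$ is a basis of $M$, and by Lemma 2.2 it
is a Riesz basis for $\h$.

Let $\lambda_j$, $j\in J$, be the coordinate functionals on $M$. By periodicity, the
expansion of $f_i$ involves only indices within a fixed distance of $i$. So for each
$j$ only finitely many $\lambda_j(f_i)$ are nonzero. Applying $\lambda_j$ to
$f=\sum\ip{f}{\psi_i}f_i$ gives
$$\lambda_j(f)=\Big\langle f,\ \sum_{i\in I}\overline{\lambda_j(f_i)}\,\psi_i
\Big\rangle,\qquad f\in M .$$
This is the required biorthogonal system. \eop

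If the $\varphi_j$ and $\psi_j$ are bounded, compactly supported functions on $\R^d$,
then both $\ftj$ and its biorthogonal system consist of uniformly bounded functions
whose supports have bounded diameter and bounded overlap. By H\"older's inequality,
the same subfamily is then equivalent in $L^p(\R^d)$ to the unit vector basis of
$\ell^p$ for every $1\le p<\infty$, and its closed span is that of $\fti$.

For Parseval frames the theorem holds uniformly, and it survives perturbations which
destroy both the invariance and the finite range.

\st{Corollary 2.9}{Given $d,n,r$, there are $\epsilon>0$ and finitely many periodic sets
$J_1,\dots,J_s$ with the following property. Let $\fti$ be a Parseval frame whose Gram
matrix is within $\epsilon$, in operator norm, of the Gram matrix of a shift-invariant
Parseval frame of range $r$. Then one of the families $\{f_i\}_{i\in J_l}$ is a Riesz
basis with lower bound at least $\epsilon$.}

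\pf The Gram matrix of a Parseval frame is an orthogonal projection $P$ on $\ell^2(I)$,
and the frame is unitarily equivalent to $\{P\delta_i\}_{i\in I}$. Let $P_J$ be the
projection onto $\ell^2(J)$. The family $\{P\delta_i\}_{i\in J}$ has optimal lower Riesz
bound $1-\|(1-P)P_J\|^2$, and optimal lower frame bound $1-\|(1-P_J)P\|^2$ on the range
of $P$. The larger of these two norms equals $\|P-P_J\|$. So the family is a Riesz basis
for the range of $P$ exactly when $\|P-P_J\|<1$, and then $1-\|P-P_J\|^2$ is a lower
bound.

The shift-invariant orthogonal projections of range $r$ form a norm compact set $\cal P$,
since they are described by finitely many bounded parameters subject to closed
conditions. By Theorem 2.8 the open sets $\{P:\|P-P_J\|<1\}$, with $J$ periodic, cover
$\cal P$. Choose a finite subcover, given by $J_1,\dots,J_s$. The continuous function
$\min_l\|P-P_{J_l}\|$ is at most $1-2\epsilon$ on $\cal P$, for some $\epsilon>0$. It is
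then at most $1-\epsilon$ within distance $\epsilon$ of $\cal P$, and
$1-(1-\epsilon)^2\ge\epsilon$. \eop

\noindent{\bf Example:} In $\ell^2(\Z)$ let $\varphi_\pm=\frac12(\delta_0\pm\delta_1)$.
Since $|1+z|^2+|1-z|^2=4$ on $\T$, the translates of these two vectors form a Parseval
frame. Each of $1\pm z$ has a zero on $\T$, so the translates of a single generator are
not a frame for their closed span. Thus Theorem 2.1 does not apply, and no Riesz basis
in this frame is invariant under all translations. The even translates of both
generators form an orthogonal basis. So passing to a sublattice in Theorem 2.8 cannot
be avoided.

\medskip
Finite range cannot be weakened to exponential decay either. Let $P$ be a
shift-invariant orthogonal projection on $\ell^2(\Z^2;\C^2)$ with real analytic symbol
and nonzero Chern number. Its columns form a Parseval frame of exponentially decaying
vectors. If they contained a Riesz basis, periodic or not, then multiplying it by the
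inverse square root of its Gram matrix would give an exponentially localized
orthonormal basis for the range of $P$; see [J]. Such a basis is known not to exist
[LS], [Bo]. That this topological obstruction is absent for compactly supported
generators was shown by Read [Re].

\section{Modules with a finite singular set and frames without a local dual.}
The {\it singular set} $Z(M)$ of a finitely generated $R$-module is the set of common
zeros of $\fa(M)$ in $(\C\setminus\{0\})^d$. By the Nullstellensatz it is empty exactly
when $M$ is projective. The singular set of a shift-invariant frame is that of its
linear span. The result of this section is:

\st{Theorem 3.1}{A shift-invariant frame of finite range contains a periodic Riesz basis
whenever its singular set is finite. This condition always holds for $d\le2$.}

For example, the sequences on $\Z^2$ with symbols $1+z_1+z_2$ and $z_1-1$ generate a frame
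for $\ell^2(\Z^2)$, because their only common zero is $(1,-2)$. Each of them vanishes
somewhere on $\T^2$. Their span is a maximal ideal of $R$, which is not projective, so the
frame has no local dual. By Theorem 3.1 it still contains a Riesz basis.

We obtain Theorem 3.1 from a statement about modules, in which torsion is allowed.

\st{Theorem 3.2}{Let $d\ge1$, and let $M$ be an $R$-module with generators $g_1,\dots,g_n$.
Suppose that $Z(M)$ is finite and disjoint from $\T^d$. Then there are a periodic set $J$
and a polynomial $p\in R$ without zeros on $\T^d$ such that $\{g_i\}_{i\in J}$ is independent
and $pM\subseteq\spn\{g_i\}_{i\in J}$.}

Theorem 3.1 follows at once from Theorem 3.2, Lemma 2.2 and the next lemma.

\st{Lemma 3.3}{The singular set of a shift-invariant frame of finite range is disjoint
from $\T^d$. It is empty if $d=1$ and finite if $d=2$.}

\pf The Gram matrix of the frame is an $R$-linear map $G:F\to F$, that is, an $n\times n$
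matrix of Laurent polynomials. We have $Gc=0$ if and only if $\sum c_if_i=0$. So we may
identify the span $M$ with $G(F)$ and $\pi$ with $G$. In particular $M$ is torsion-free.

Let $\ell$ be the rank of $G$ over the field of fractions $K$. Suppose that the
$\ell\times\ell$ submatrix $G_{L,L'}$ with rows $L$ and columns $L'$ has determinant
$\Delta\ne0$. For $x\in G(F)$ let $\sigma x$ be the vector with entries
$(\operatorname{adj}G_{L,L'})\,x_L$ on $L'$ and zeros elsewhere. Then $G\sigma x$ and
$\Delta x$ agree on the rows $L$, and these rows determine a vector in the column space
of $G$ over $K$. Hence $G\sigma x=\Delta x$, and $\Delta\in\fa(M)$.

The spectrum of the Gram operator lies in $\{0\}\cup[A,B]$. By continuity the same holds
for the matrix $G(z)$ at every $z\in\T^d$. So the rank of $G(z)$ is constant on $\T^d$.
It equals $\ell$, because a nonzero Laurent polynomial cannot vanish on all of $\T^d$.
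Thus at each point of $\T^d$ one of the minors $\Delta$ is nonzero, and
$Z(M)\cap\T^d=\emptyset$.

For $d=1$ the ring $R$ is a principal ideal domain, so $M$ is free. Let $d=2$, and let
$b\in R$ be irreducible. The localization of $R$ at $(b)$ is a discrete valuation ring,
so the localization of $M$ is free over it. Choose a basis for the latter consisting of
elements of $M$. These elements generate a free submodule $M'\subseteq M$, and
$aM\subseteq M'$ for some $a$ not divisible by $b$. Then $a\in\fa(M)$. So the algebraic
set $Z(M)$ contains no curve, and it is finite. \eop

\st{Lemma 3.4}{Let $\Gamma$ have finite index in $\Z^d$. If $p\in R$ has no zeros on
$\T^d$, then some multiple of $p$ lies in $\C[\Gamma]$ and has no zeros on $\T^d$.}

\pf Take $\prod_\omega p(\omega z)$, where $\omega$ runs over the points of $\T^d$ with
$\omega^k=1$ for all $k\in\Gamma$. The product is invariant under each substitution
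$z\mapsto\omega z$, so its exponents lie in $\Gamma$. \eop

\noindent{\bf Proof of Theorem 3.2:} We first reduce to torsion-free modules. Let $M_t$ be
the torsion submodule. Every $R$-linear map $\sigma:M\to F$ vanishes on $M_t$. Hence
$\fa(M)$ annihilates $M_t$, and $\fa(M)\subseteq\fa(M/M_t)$. So $M/M_t$ satisfies the
hypothesis. Suppose that $J$ and $p$ have been found for $M/M_t$, and let $\Gamma$ be the
group of periods of $J$. Then $\{g_i\}_{i\in J}$ is independent in $M$ as well.

Let $a_1,\dots,a_s$ generate $\fa(M)$, and let $a_l^*$ be the Laurent polynomial that
agrees with $\overline{a_l}$ on $\T^d$. The element $\sum a_la_l^*$ of $\fa(M)$ is positive
on $\T^d$. By Lemma 3.4 there is $e\in\fa(M)\cap\C[\Gamma]$ without zeros on $\T^d$. Then
$$epM\subseteq e\big(\spn\{g_i\}_{i\in J}+M_t\big)\subseteq\spn\{g_i\}_{i\in J},$$
so $J$ and $ep$ serve for $M$.

We now use induction on $d$, and may assume that $M$ is torsion-free. If $d=1$, then $M$
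is free, and Proposition 2.7 applies.

Let $d\ge2$. For each $\zeta\in Z(M)$ the linear functional $k\mapsto\log|\zeta^k|$ is
nonzero, since $\zeta\notin\T^d$. Choose a height $h$ which is injective on the set
$\Sigma$ of Lemma 2.3 and is not proportional to any of these functionals. This excludes
only finitely many proper subspaces of $\R^d$, so it is possible. Then none of the
functionals vanishes on $\Lambda=\ker h$. Regard each $\zeta\in Z(M)$ as the character
$k\mapsto\zeta^k$, and let $Z_0$ be the set of restrictions of these characters to
$\Lambda$. It is a finite subset of $(\C\setminus\{0\})^{d-1}$, disjoint from $\T^{d-1}$.

If $a\in R_0$ vanishes on $Z_0$, then it vanishes on $Z(M)$, and by the Nullstellensatz a
power of $a$ lies in $\fa(M)$. Therefore all common zeros of the ideal $\fa(M)\cap R_0$
lie in $Z_0$. Take $D$ so large that Lemma 2.4 holds and that Proposition 2.5 applies to
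each member of a finite generating set of this ideal. Then
$$Z(S)\subseteq Z_0,\qquad Z(Q)\subseteq Z_0 .$$
The induction hypothesis gives $J_1,p_1$ for $S$ and $J_2,p_2$ for $Q$. Let $\Lambda'$ be a
common group of periods. By Lemma 3.4 we may replace $p_1$ by a multiple in
$\C[\Lambda']$ which still has no zeros on $\T^{d-1}$. Lemma 2.6 now provides $J$, and
$p=p_1p_2$ has no zeros on $\T^d$. \eop

Finiteness of $Z(M)$ is what allows us to choose $h$ so that $Z_0$ misses the torus. We do
not know whether every shift-invariant frame of finite range in dimension $d\ge3$ contains
a Riesz basis.

\begin{center}
{\large References:}
\end{center}
\begin{list}{}{\leftmargin=1.2em \itemindent=-1.2em \itemsep=2pt}
\item {[BCL]} Balan, R., Casazza, P.G. and Landau, Z.: {\it Redundancy for localized
frames.} Israel J. Math. {\bf 185} (2011), p.~445--476.
\item {[BG]} Bieri, R. and Groves, J.R.J.: {\it The geometry of the set of characters
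induced by valuations.} J. Reine Angew. Math. {\bf 347} (1984), p.~168--195.
\item {[Bo]} Bols, A.: {\it Localization dichotomy for Hall insulators on the lattice.}
arXiv:2610.08278.
\item {[BDR]} de Boor, C., DeVore, R. and Ron, A.: {\it The structure of finitely generated
shift-invariant spaces in $L_2(\R^d)$.} J. Funct. Anal. {\bf 119} (1994), p.~37--78.
\item {[BV1]} Bownik, M. and van Velthoven, J.T.: {\it Frame redundancy and Beurling
density.} arXiv:2509.11887.
\item {[BV2]} Bownik, M. and van Velthoven, J.T.: {\it Riesz sequences near the critical
density.} arXiv:2609.21589.
\item {[CMP]} Cabrelli, C., Mosquera, C.A. and Paternostro, V.: {\it Linear combinations of
frame generators in systems of translates.} arXiv:1305.2944.
\item {[CC1]} Casazza, P.G. and Christensen, O.: {\it Hilbert space frames containing a Riesz
basis and Banach spaces which have no subspace isomorphic to $c_0$.} J. Math. Anal. Appl.
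{\bf 202} (1996), p.~940--950.
\item {[CC2]} Casazza, P.G. and Christensen, O.: {\it Frames containing a Riesz basis and
preservation of this property under perturbations.} SIAM J. Math. Anal. {\bf 29} (1998),
p.~266--278.
\item {[CV]} Cvetkovi\'c, Z. and Vetterli, M.: {\it Oversampled filter banks.} IEEE Trans.
Signal Process. {\bf 46} (1998), p.~1245--1255.
\item {[DLY]} Damle, A., Lin, L. and Ying, L.: {\it SCDM-k: Localized orbitals for solids via
selected columns of the density matrix.} arXiv:1507.03354.
\item {[J]} Jaffard, S.: {\it Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7}
(1990), p.~461--476.
\item {[LS]} Lu, J. and Stubbs, K.D.: {\it Algebraic localization of Wannier functions implies
Chern triviality in non-periodic insulators.} Ann. Henri Poincar\'e {\bf 25} (2024).
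\item {[PW]} Pedersen, E.K. and Weibel, C.A.: {\it A nonconnective delooping of algebraic
$K$-theory.} Lecture Notes in Math. 1126, Springer-Verlag (1985), p.~166--181.
\item {[Re]} Read, N.: {\it Compactly-supported Wannier functions and algebraic $K$-theory.}
Phys. Rev. B {\bf 95} (2017), 115309.
\item {[RS]} Ron, A. and Shen, Z.: {\it Affine systems in $L_2(\R^d)$: the analysis of the
analysis operator.} J. Funct. Anal. {\bf 148} (1997), p.~408--447.
\item {[Se]} Seip, K.: {\it On the connection between exponential bases and certain related
sequences in $L^2(-\pi,\pi)$.} J. Funct. Anal. {\bf 130} (1995), p.~131--160.
\item {[Sw]} Swan, R.G.: {\it Projective modules over Laurent polynomial rings.} Trans. Amer.
Math. Soc. {\bf 237} (1978), p.~111--120.
\end{list}
\end{document}
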